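# Approximation Schemes for Entropy-Constrained Vector Quantization in Low Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An entropy-constrained vector quantizer partitions a point set so as to minimize the squared error, subject to a bound on the entropy of the cluster sizes. We give a polynomial-time approximation scheme for this problem in every fixed dimension. The number of clusters is unrestricted, and the entropy bound is not violated.

For the Lagrangian form of the problem, with arbitrary point probabilities, we give a scheme that runs in near-linear time. Its error is an $\varepsilon$ fraction of the distortion term alone.

## 1 Introduction

Vector quantization replaces each point of a source by a representative of its cluster, and is a basic step in lossy compression. If all cluster labels have the same length, designing the best quantizer is the $k$-means problem. If the labels are entropy coded, the relevant cost is the entropy of the cluster sizes.

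This gives the *entropy-constrained* problem. Given $n$ points in $\mathbb R^d$ and a number $R\ge0$, find a partition of entropy $H\le R$ that minimizes the distortion $D$, the sum of squared distances from the points to the centroids of their clusters. An optimal partition may have $\Theta(n)$ clusters.

In the *Lagrangian* form, one minimizes $D+\lambda H$ for a given $\lambda>0$. Up to scaling and an additive constant, this is the negative classification log-likelihood of a mixture of spherical Gaussians with a known common variance [CG92].

| Problem | Previous results | Our results |
|---|---|---|
| Minimize $D$ subject to $H\le R$ | Heuristics for $d\ge2$ [CLG89] | $H\le R$ and $D\le(1+\varepsilon)D^*$, in time $n^{\varepsilon^{-O(d)}}$ (Theorem 6.1) |
| Minimize $D+\lambda H$ | Local optima [CLG89]; exact for $d=1$ [ME08] | Value at most $(1+\varepsilon)D^*+\lambda H^*$, in near-linear time (Theorem 7.3) |

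*Table 1: Stars refer to an optimal partition. Both algorithms are deterministic.*

**Entropy-constrained quantization.** Chou, Lookabaugh and Gray [CLG89] introduced the standard design method, a variant of Lloyd's iteration for the Lagrangian; see the survey [GN98]. It finds only local optima. On the line, the Lagrangian can be minimized exactly by a shortest path computation [ME08]. When the admissible clusters are listed explicitly, entropy can be minimized up to an additive $\log_2e$ bits, and doing better is NP-hard [CFJ08]. For $d\ge2$, we know of no earlier polynomial-time algorithm that respects the entropy bound and has a bounded approximation ratio.

**$k$-means clustering.** For fixed $k$ and $d$ there are linear-time schemes based on coresets [HM04]. For arbitrary $k$, a scheme using $(1+\varepsilon)k$ centers was given in [BV16]. Schemes using exactly $k$ centers are due to Cohen-Addad, Klein and Mathieu [CKM19] and to Friggstad, Rezapour and Salavatipour [FRS19], and a near-linear one appears in [CFS21]. These results for arbitrary $k$ rely on every point going to its nearest center, which fails under an entropy constraint. General schemes for constrained $k$-means [DX15] take time exponential in the number of clusters.

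**Our Results.** We give approximation schemes for both problems in every fixed dimension; see Table 1. The main difficulty is to meet the entropy bound exactly, since every simplification of the optimum may raise its entropy. We proceed in three steps.

1. We merge a few optimal clusters. This separates the centers and saves some entropy, possibly none.
2. We recover the large clusters from the data. The estimates lose entropy only to second order. The loss is paid from the savings, or by moving points between a single pair of clusters.
3. We split the rest of the problem into independent cells. A point may use a center in another cell through a guarantee on that center's position and size, without knowing the center itself.

Several ingredients are borrowed. The linearization of entropy by code lengths is that of [CLG89]. Paying for a relaxed constraint by deleting a few centers appears in [CKM19]. Guessing expensive clusters and detecting cheap ones follows Awasthi, Blum and Sheffet [ABS10]. Our greedy choices of balls resemble those of [MP03, CKMN01], and the shifted grid is from [HM85]. Snapping points to a grid, with each error charged to the point's own distance from the centers, is as in Har-Peled and Mazumdar [HM04].

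Sections 3, 4 and 5 carry out the three steps, and Section 6 combines them. Section 7 treats the Lagrangian, and Section 8 lists open problems.

## 2 Preliminaries

Constants in $O(\cdot)$ depend only on $d$. We assume that $\varepsilon\le1/400$ is below a suitable constant depending on $d$. We work on a real RAM with the floor, square root and logarithm functions.

**Definition 2.1 (Distortion and entropy).** Let $P\subset\mathbb R^d$ have positive weights $w$. For $C\subseteq P$, let $w(C)$ be its weight and $\mu_C$ its centroid. For a partition $\mathcal C$ of $P$, put
$$
D(\mathcal C)=\sum_{C\in\mathcal C}\sum_{p\in C}w(p)\|p-\mu_C\|^2,\qquad
G(\mathcal C)=\sum_{C\in\mathcal C}w(C)\ln w(C).
$$
The entropy of $\mathcal C$ is $H(\mathcal C)=\ln w(P)-G(\mathcal C)/w(P)$.

An upper bound on $H$ is thus a lower bound on $G$. We often use the identity
$$
\sum_{p\in C}w(p)\|p-c\|^2=\sum_{p\in C}w(p)\|p-\mu_C\|^2+w(C)\|c-\mu_C\|^2. \tag{1}
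$$

**Definition 2.2 (Code).** A *codeword* is a pair $(c,q)$, with *center* $c\in\mathbb R^d$ and *mass* $q>0$. A *code* is a finite family of codewords, together with an assignment of a codeword $(c_p,q_p)$ to every $p\in P$. The point $p$ *pays* $w(p)\|p-c_p\|^2$, and the *distortion* of the code is the total payment. Its *score* is
$$
\sum_{p\in P}w(p)(1+\ln q_p)-\sum_{(c,q)}q .
$$
A *clustering* is a code in which every mass equals the weight assigned to its codeword.

**Observation 2.3.** *A codeword of mass $q$ that receives weight $m$ contributes between $m\ln m-(m-q)^2/q$ and $m\ln m$ to the score. Hence the partition induced by a code has $D$ at most its distortion and $G$ at least its score. The score of a clustering equals $G$.*

Indeed, the contribution falls short of $m\ln m$ by $m\ln(m/q)+q-m$, and both bounds follow from $\ln x\le x-1$.

## 3 A Separated Solution with Spare Entropy

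In Sections 3, 4 and 6, all $n$ points have weight one. Fix an optimal partition of entropy at most $R$, with values $D^*$ and $G^*$. The algorithm will try the one-cluster partition and the partition into singletons, so we may assume that the optimum is neither. Let $\Delta$ satisfy $D^*\le\Delta\le2D^*$.

### 3.1 The construction

Order the optimal clusters by non-increasing size. For every cluster $A$ except the first, its *parent* is the earlier cluster whose centroid is nearest to $\mu_A$. Let $g_A$ be the distance between these two centroids. Call $A$ *small* if $|A|g_A^2<\varepsilon\Delta$.

List the small clusters as $A_1,A_2,\dots$ by non-decreasing $g_A$. *Mark* the longest prefix $A_1,\dots,A_k$ for which
$$
g_{A_k}^2\bigl(|A_1|+\dots+|A_{k-1}|\bigr)<\varepsilon\Delta .
$$
Let $W$ be the total size of the marked clusters, and put $\ell=\sqrt{\varepsilon\Delta/W}$. If there are no small clusters, then $W=0$ and $\ell=\infty$.

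Now scan all clusters in the order of size. A marked cluster is *absorbed* by an earlier surviving cluster if their original centroids are within distance $3\ell$. It survives if there is no such cluster. Unmarked clusters always survive. Every survivor keeps its original centroid as its center.

Let $\mathcal C$ be the resulting clustering, and let $m_c$ be the size of the cluster with center $c$.

### 3.2 Proof of Correctness

**Lemma 3.1.** *The clustering $\mathcal C$ has distortion at most $D^*+9\varepsilon\Delta\le2\Delta$ and score at least $G^*+W/2$. The centers $c,c'$ of any two of its clusters satisfy*
$$
\|c-c'\|^2\cdot\max\bigl(W,\min(m_c,m_{c'})\bigr)\ge\varepsilon\Delta. \tag{2}
$$

*Proof.* By (1), the absorptions add at most $9\ell^2W=9\varepsilon\Delta$ to the distortion.

Every unmarked cluster $A$ other than the first has $g_A^2\max(W,|A|)\ge\varepsilon\Delta$. Consider two survivors, of which $A$ is the later. If $A$ is marked, their distance exceeds $3\ell$. Otherwise it is at least $g_A$, and both final sizes are at least $|A|$. This proves (2).

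For the score, assume $W>0$. Since $A_k$ is small, $g_{A_k}^2W<2\varepsilon\Delta$. So every marked cluster is within $\sqrt2\,\ell$ of its parent, and the parent of a marked survivor must have been absorbed. Two marked survivors are more than $3\ell$ apart, so their parents differ. A parent is at least as large as its child. Therefore the absorbed clusters have total size at least $W/2$.

Give every optimal cluster its original size as its mass. Absorbing $A$ into $B$ and deleting the codeword of $A$ raises the score by $|A|\ln(|B|/|A|)+|A|\ge|A|$. Resetting the masses to the final sizes cannot lower the score. ∎

For a center $c$ of $\mathcal C$, define
$$
r_c=\sqrt{\frac{\varepsilon\Delta}{\max(W,m_c)}},\qquad
\delta_c=\min\Bigl(\ell,\ \min_{c'\ne c}\|c-c'\|\Bigr)<\infty .
$$
By (2), we have $r_c\le\delta_c$, and
$$
\|c-c'\|<\ell\quad\Longrightarrow\quad \min(m_c,m_{c'})\ge\frac{\varepsilon\Delta}{\|c-c'\|^2}>W. \tag{3}
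$$

We also need candidate centers. Put $\xi=\varepsilon\sqrt{\Delta/n}$, so that $\xi\le r_c/20$ for all $c$. Let $X$ consist of $P$ and all points of the grid of side $\xi/\sqrt d$ that lie within $2\sqrt\Delta$ of $P$. Then $|X|=(n/\varepsilon)^{O(1)}$.

**Observation 3.2.** *Every center of $\mathcal C$ is within $\xi$ of a point of $X$. In a code of distortion $O(\Delta)$, moving centers by at most $\xi$ adds $O(\varepsilon\Delta)$ to the distortion.*

The first claim holds because every center is within $\sqrt{2\Delta}$ of $P$. The second follows from the Cauchy–Schwarz inequality.

## 4 Recovering the Large Clusters

In this section the algorithm knows $\Delta$ and $W$, but not $\mathcal C$. Put
$$
\theta=2^{-14}\varepsilon^4\Delta,\qquad \tau=800\,\theta\le\varepsilon\Delta/900 .
$$
Let $E_c$ be the total payment, in $\mathcal C$, of the points that belong to the cluster of $c$ or lie at distance less than $\delta_c/2$ from $c$. These open balls are disjoint, so $\sum_cE_c\le4\Delta$. Call $c$ *cheap* if $E_c\le\theta$, and *expensive* otherwise. There are $O(\varepsilon^{-4})$ expensive centers.

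### 4.1 Locating the centers

Put $\rho_k=\sqrt{\tau/k}$. A *clump* is a pair $(x,k)$, with $x\in P$ and $k>W/2$ an integer, such that at least $k$ points of $P$ are within $\rho_k/10$ of $x$. Fix $k$ of them as its *witnesses*.

Scan the clumps by non-increasing $k$. *Select* $(x,k)$ if the ball $B(x,\rho_k)$ is disjoint from the balls of all previously selected clumps. List all sets obtained from the selected points $x$ by deleting $O(\varepsilon^{-4})$ of them and adding $O(\varepsilon^{-4})$ points of $X$.

**Lemma 4.1.** *One listed set $Y$ is in bijection with a set of centers of $\mathcal C$, called* public, *so that:*

1. *every $y\in Y$ is within $r_c/20$ of its center $c$;*
2. *every center with $m_c>W$ is public;*
3. *every public center has $m_c>W/4$.*

*Proof.* Let $c$ be cheap, with $m=m_c>W$. At least $k=\lceil m/2\rceil$ of its points are within $\sqrt{2\theta/m}\le\rho_k/20$ of $c$. Any one of them, $x$, gives a clump $(x,k)$. This clump is either selected or blocked by an earlier one. Hence there is a selected clump $(x',k')$ with
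$$
k'\ge m/2,\qquad \|x'-c\|\le2.05\,\rho_k\le3\sqrt{\tau/m}. \tag{4}
$$

Call a selected clump *irregular* if its witnesses pay at least $\tau/100$ in total, or if its ball contains an expensive center. The selected balls are disjoint, so there are $O(\varepsilon^{-4})$ irregular clumps.

Consider a regular selected clump $(x,k)$, and put $\rho=\rho_k$. More than $3k/4$ of its witnesses are within $\rho/5$ of their centers. Those centers are within $0.3\rho$ of $x$, and are cheap. Let $c$ be one of them.

If $m_c>25k$, then (4) gives a different selected point within $0.6\rho$ of $c$. That point lies in $B(x,\rho)$, a contradiction. Thus $\max(W,m_c)\le25k$, which gives $r_c\ge6\rho$. So $c$ is the only center within $0.3\rho$ of $x$. It satisfies $m_c>3k/4>W/4$ and $\|x-c\|\le r_c/20$. Match $x$ with $c$. Different regular clumps get different centers, since their balls are disjoint.

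It remains to count the unmatched centers with $m_c>W$. If such a center $c$ is cheap, the clump in (4) has $\|x'-c\|\le r_c/10$ and $\rho_{k'}\le r_c/20$. If this clump were regular, its matched center would be closer than $r_c$ to $c$, and would therefore be $c$. So it is irregular. A point is within $r_c/10$ of at most one center $c$.

Hence only $O(\varepsilon^{-4})$ centers with $m_c>W$ are unmatched. Delete the irregular clumps, and add the point of $X$ nearest to each of these centers. ∎

### 4.2 Estimating the codewords

For $y\in Y$, let $s_y$ be the smaller of $\ell$ and the distance from $y$ to $Y\setminus\{y\}$. Let $B_y$ be the set of points of $P$ within $s_y/3$ of $y$. The *estimated codeword* of $y$ is $(\mu_{B_y},|B_y|)$.

List all families obtained from the estimated codewords by replacing $O(\varepsilon^{-4})$ of them with members of $X\times\{1,\dots,n\}$.

**Lemma 4.2.** *Let $Y$ be as in Lemma 4.1. For one listed family, the points of the public clusters can be assigned to its codewords so that, compared with $\mathcal C$, the distortion rises by $O(\varepsilon\Delta)$ and the score falls by at most $W/4$.*

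*Proof.* Let $y$ correspond to the center $c$ of a cluster $C$. Write $m=m_c$, $\delta=\delta_c$, $E=E_c$ and $B=B_y$. Since $m>W/4$,
$$
m\delta^2\ge mr_c^2\ge\varepsilon\Delta/4. \tag{5}
$$

By (3), every center closer than $\ell$ to $c$ is public. Distances in $Y$ are between $0.9$ and $1.1$ times the distances between the corresponding centers. So $0.9\delta\le s_y\le1.1\delta$. Consequently $B$ contains every point within $\delta/4$ of $c$, and lies in the open ball of radius $\delta/2$ about $c$.

Every point $p$ of the symmetric difference $C\triangle B$ is therefore counted in $E$. It pays at least $\delta^2/16$, and at least $\delta\|p-c\|/4$. Hence
$$
|C\triangle B|\le16E/\delta^2,\qquad \sum_{p\in C\triangle B}\|p-c\|\le4E/\delta. \tag{6}
$$

Suppose that $c$ is cheap. By (5) and (6), $|B|\ge m/2$. Also $\|\mu_C-c\|\le\sqrt{\theta/m}\le\delta/4$. Since $\sum_{p\in C}(p-\mu_C)=0$,
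$$
|B|\,\|\mu_B-\mu_C\|\le\sum_{p\in C\triangle B}\|p-\mu_C\|\le8E/\delta .
$$
By (1), using the estimated codeword for $C$ adds at most
$$
\frac{256E^2}{m\delta^2}\le\frac{1024\,E\theta}{\varepsilon\Delta}
$$
to the distortion. These terms sum to $O(\varepsilon\Delta)$.

By Observation 2.3, the estimated codeword lowers the score by at most $512E^2/(m\delta^4)$, and not at all if $C=B$. Let $Z$ be the maximum of $\Delta^2/(m\delta^4)$ over the cheap public clusters with $C\ne B$, or $0$ if there are none. Since $\sum E_c^2\le4\theta\Delta$ over the cheap centers, the total loss is at most
$$
2048\,Z\theta/\Delta=\varepsilon^4Z/8. \tag{7}
$$

Suppose $Z>0$, and let $c$ attain the maximum. There are two cases.

*Case $\delta=\ell$.* Then $Z=W^2/(\varepsilon^2m)\le4W/\varepsilon^2$, so (7) is at most $W/4$.

*Case $\delta<\ell$.* There is a center $c'$ at distance $\delta$ from $c$. By (3), it is public, and both clusters have at least $\varepsilon\Delta/\delta^2$ points. As $C\ne B$, (6) gives $\delta^2\le16\theta\le\varepsilon^2\Delta$. Put
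$$
t=\lfloor\varepsilon^2\Delta/\delta^2\rfloor\ge\varepsilon^2\Delta/(2\delta^2),
$$
and move any $t$ points from the smaller of the two clusters to the larger. By Cauchy–Schwarz, the distortion rises by at most $2\delta\sqrt{2t\Delta}+t\delta^2=O(\varepsilon\Delta)$.

Let $a\le b$ be the two sizes before the move, and let $f(x)=x\ln x$. Since $f''(x)=1/x$,
$$
f(b+t)-f(b)\ge tf'(a),\qquad f(a-t)-f(a)\ge-tf'(a)+\frac{t^2}{2a}.
$$
So $G$ rises by at least $t^2/(2a)\ge t^2/(2m)\ge\varepsilon^4Z/8$, which pays for (7).

Finally, consider the expensive public clusters and the two clusters of the second case, if it occurs. Give each its exact size as its mass, and the point of $X$ nearest to its center. These $O(\varepsilon^{-4})$ codewords lose no score, and Observation 3.2 bounds the added distortion. All other public clusters use their estimated codewords. ∎

## 5 Decoupling the Remaining Clusters

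In this section $P$ may be weighted. We are given a set $Y$ and a family of *public codewords*, both possibly empty, and a parameter $0<\gamma\le1/2$. Put $\eta=1/20$ and $K=\lceil\gamma^{-1}\ln(2/\gamma)\rceil$.

### 5.1 The construction

Partition $P$ into *bunches* greedily. Among the remaining points, pick one that has the most remaining weight within distance $\eta$. Remove all remaining points within $3\eta$ of it. They form a bunch $a$, and the chosen point is its *leader* $z_a$. Leaders are more than $3\eta$ apart. A bunch is *active* if no point of $Y$ is within $1/2$ of its leader.

Take the grid of side $K$, shifted by $(i,\dots,i)$ for some $i\in\{0,\dots,K-1\}$. A *cell* is the union of the bunches whose leaders lie in one grid cube. A *local solution* for a cell has two parts.

1. A family of $O(K^d)$ codewords. For every active bunch $a$ of the cell, it includes a separate codeword, the *outlet* of $a$, with center within distance $1$ of $z_a$ and mass at least $\gamma w(a)$.
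2. For every point $p$ of the cell, a choice of one of these codewords, a public codeword, or the outlet of an active bunch $a$ of any cell. In the last case, $p$ is *billed* as if the distance were $\|p-z_a\|+1$ and the mass were $\gamma w(a)$. Everything else is billed at its true value.

Local solutions for all cells, together with the public codewords, form a code. Its distortion is at most the billed distortion, and its score is at least the billed score. Apart from the fixed public masses, the bills are sums over the cells, and the bill of a cell does not depend on the choices made in other cells.

### 5.2 Proof of Correctness

**Lemma 5.1.** *Let $\mathcal C$ be a clustering of distortion $D$ whose centers are divided into public and private ones. Suppose that every private center is at distance at least $1$ from all other centers, and that $Y$ is in bijection with the public centers, at distances at most $1/20$.*

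*Let $\mathcal C^\circ$ be a code in which the private clusters keep their codewords and all other points use public codewords. For some shift, there are local solutions whose billed distortion exceeds that of $\mathcal C^\circ$ by $O(\gamma D)$, and whose billed score is lower than that of $\mathcal C^\circ$ by $O(\gamma D)$.*

*Proof.* Points of public clusters keep their assignments from $\mathcal C^\circ$. Below, $c_p$ denotes the center of $p$ in $\mathcal C$.

*Anchoring.* Call $p$ *loose* if $\|p-c_p\|>\eta/2$. The loose points have weight $O(D)$. The *core* of a private cluster is its set of non-loose points. If the core is nonempty and lies in a single bunch, call its points *anchored*, and call that bunch the *home* of the cluster.

Suppose instead that the core $T$ of a private center $c$ is split among bunches. Let $x$ be the leader of the first bunch that meets $T$. Then $2.5\eta<\|x-c\|\le3.5\eta$. When $x$ was chosen, all of $T$ remained, and $T$ has diameter at most $\eta$. By the greedy rule, the weight within $\eta$ of $x$ is at least $w(T)$.

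The points within $\eta$ of $x$ are at distance between $1.5\eta$ and $4.5\eta$ from $c$. They are therefore loose, and these sets are disjoint for different $c$. So the set $U$ of unanchored points of private clusters has weight $O(D)$, and
$$
\sum_{p\in U}w(p)\bigl(1+\|p-c_p\|\bigr)^2=O(D). \tag{8}
$$

The leader of a home is within $3.5\eta<1/4$ of the cluster's center. Hence a home is active, and is the home of only one cluster. An active bunch contains no non-loose point of a public cluster, since such a point would put its leader within $1/2$ of $Y$.

*Codewords.* For a private cluster $C$ with center $c$, let $z_C$ be the leader of its home, or $c$ if it has none. Give the codeword $(c,w(C))$ to the cell whose cube contains $z_C$. Drop it if that cell is empty. By separation, each cell receives $O(K^d)$ codewords.

Consider an active bunch $a$. If at least half of its weight is anchored, the codeword of the cluster whose home it is serves as its outlet. Otherwise, add the outlet $(z_a,\gamma w(a))$. In this case at least half of the weight of $a$ is loose or in $U$, so the added masses total $O(\gamma D)$.

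Call a private cluster *diffuse* if less than half of its weight is anchored. Diffuse clusters have total weight $O(D)$. If there are any, add for every bunch $a$ the codeword $(z_a,q_a)$, where
$$
q_a=\gamma\sum_{C\text{ diffuse}}w(C)\,e^{-\|z_a-c\|}
$$
and $c$ is the center of $C$. Since the leaders are separated, $\sum_ae^{-\|z_a-c\|}=O(1)$ for every $c$. So these masses also total $O(\gamma D)$.

*Assignment.* A point $p$ of a private cluster $C$ is *cut* if its leader and $z_C$ lie in different cubes. Uncut points keep their codewords. Anchored points are never cut. Under a uniformly random shift, a point of $U$ is cut with probability $O\bigl((1+\|p-c_p\|)/K\bigr)$.

If $C$ is not diffuse, a cut point uses the outlet of the home $a$ of $C$. As $w(a)\ge w(C)/2$, its billed score per unit weight falls by at most $\ln(2/\gamma)$. Its billed squared distance rises by at most $(\|p-c_p\|+5/4)^2-\|p-c_p\|^2$.

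If $C$ is diffuse, a cut point uses the codeword $(z_a,q_a)$ of its own bunch $a$. Its score per unit weight falls by at most $\ln(1/\gamma)+\|p-c_p\|+1$, and its squared distance rises by at most $1$.

In both cases, the two losses are $O\bigl((1+\|p-c_p\|)\ln(2/\gamma)\bigr)$ per unit weight. By (8), the expected sum of these bounds is $O(D\ln(2/\gamma)/K)=O(\gamma D)$. Some shift does no worse than the expectation. ∎

## 6 A $(1+\varepsilon)$-Approximation under an Entropy Constraint

We now assemble the algorithm. If $x$ is the largest diameter of an optimal cluster, then $x^2/2\le D^*\le nx^2$. So one of $O(n^2\log n)$ candidates for $\Delta$ is correct. We try each of them, each $W\in\{0,\dots,n\}$, each set $Y$ from Section 4.1, and each family of public codewords from Section 4.2. Consider the correct choices.

Suppose first that $W=0$. Then all clusters are public. By Lemmas 3.1 and 4.2, some assignment to the public codewords has distortion $D^*+O(\varepsilon\Delta)$ and score at least $G^*$. We treat $P$ as a single cell with no codewords of its own.

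Suppose next that $W\ge1$. Rescale so that $\ell=1$, that is, $\varepsilon\Delta=W$. Non-public centers have $m_c\le W$, so by (3) they are at distance at least $1$ from all other centers. Also $r_c\le1$. Thus Lemma 5.1 applies to $\mathcal C$, with $D\le2W/\varepsilon$ and with $\mathcal C^\circ$ the code from Lemma 4.2. Take $\gamma$ to be a small enough constant multiple of $\varepsilon$. The score then falls by at most $W/8$, and the distortion rises by $O(\varepsilon\Delta)$.

The local solutions in that lemma use at most $3n$ codewords, each of mass at most $n$. Their centers are leaders or centers of $\mathcal C$. Move each center to the nearest point of $X$, and round each mass up to a multiple of $1/(24n)$. Outlets remain valid, since their centers were within $1/4$ of their leaders and $\xi\le1/20$. The distortion rises by $O(\varepsilon\Delta)$, and the score falls by at most $1/8\le W/8$.

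So for some shift there are local solutions, with codewords from a set of size $(n/\varepsilon)^{O(1)}$, whose billed distortion is $D^*+O(\varepsilon\Delta)$ and whose billed score is at least
$$
G^*+\frac W2-\frac W4-\frac W8-\frac W8=G^* .
$$

It remains to find such solutions. We try all $K$ shifts. Round the billed payment of each point up to a multiple of $\varepsilon\Delta/n$, which adds at most $\varepsilon\Delta$ in total. Scores are not rounded.

We process the cells one at a time, keeping the largest billed score for each of the $O(n/\varepsilon)$ possible total payments up to $3\Delta$. To process a cell, enumerate its $(n/\varepsilon)^{O(K^d)}$ valid families of codewords. For each family, subtract its masses and update the table point by point, as in the multiple-choice knapsack problem. Then take the best result for each total payment.

Every final table entry gives a code, and hence a partition. Over all guesses, we output the partition of least distortion among those with entropy at most $R$. By Observation 2.3, the correct guesses produce one with distortion $D^*+O(\varepsilon\Delta)=(1+O(\varepsilon))D^*$. Dividing $\varepsilon$ by a constant gives the following.

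**Theorem 6.1 (Entropy-constrained quantization).** *Given $n$ points in $\mathbb R^d$ and a bound $R\ge0$, one can deterministically compute a partition of entropy at most $R$ whose distortion is at most $1+\varepsilon$ times the minimum among all such partitions. The running time is*
$$
(n/\varepsilon)^{O\left(\varepsilon^{-4}+(\varepsilon^{-1}\log\varepsilon^{-1})^d\right)} .
$$

## 7 A Near-Linear Time Scheme for the Lagrangian

Now let the weights be arbitrary probabilities, so that $H=-G$. Rescale the points so that $\lambda=1$.

### 7.1 Snapping to a grid

**Lemma 7.1.** *Let $1\le\alpha\le2$. In a partition that minimizes $\alpha D+H$, any two centroids are at distance at least $1$.*

*Proof.* Merge two clusters of weights $a,b$ whose centroids are at distance $x$. The distortion rises by $x^2ab/(a+b)$. The entropy falls by
$$
a\ln(1+b/a)+b\ln(1+a/b)\ge\frac{2ab}{a+b}.
$$
Optimality therefore gives $\alpha x^2\ge2$. ∎

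Fix a grid whose cubes have diameter $\varepsilon$.

**Lemma 7.2.** *For every partition $\mathcal C_0$, there is a partition $\mathcal C_1$ that splits no cube and satisfies*
$$
(1+\varepsilon)D(\mathcal C_1)+H(\mathcal C_1)\le(1+17\varepsilon)D(\mathcal C_0)+H(\mathcal C_0).
$$

*Proof.* We may assume that $\mathcal C_0$ minimizes the right side. View it as a clustering with its centroids as centers, and put $\beta=1+9\varepsilon$. In every cube, fix a point $x$, and assign the whole cube to the codeword $(c_1,q_1)$ that minimizes $\beta\|x-c\|^2-\ln q$.

Let $p$ be a point of the cube whose old codeword $(c,q)$ is a different one. The difference between the values of the two codewords is an affine function of $x$. By Lemma 7.1, its gradient has norm
$$
2\beta\|c-c_1\|\le4\|c-c_1\|^2\le8\|p-c\|^2+8\|p-c_1\|^2 .
$$
Since $\|p-x\|\le\varepsilon$, it follows that
$$
(\beta-8\varepsilon)\|p-c_1\|^2-\ln q_1\le(\beta+8\varepsilon)\|p-c\|^2-\ln q .
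$$
This also holds if the codeword of $p$ is unchanged. Sum over the points with their weights, and apply Observation 2.3. ∎

### 7.2 The algorithm

Replace the points of each cube by their centroid, carrying their total weight, and call the new set $P'$. By (1), a partition that splits no cube has distortion $D_0+D'$, where $D_0\ge0$ is fixed and $D'$ is its distortion on $P'$.

Let $\mathcal C'$ minimize $(1+\varepsilon)D'+H$ on $P'$. By Lemma 7.1, we can apply Lemma 5.1 to it with no public centers. Take $\gamma$ to be a small constant multiple of $\varepsilon$. For some shift, there are then local solutions whose billed distortion minus billed score is at most $(1+\varepsilon)D'(\mathcal C')+H(\mathcal C')$.

This objective is a sum over the cells, and we minimize it exactly in each cell, ignoring the bound on the number of codewords. A cell has $N=O((K/\varepsilon)^d)$ points of $P'$. In $N^{O(N)}$ ways, we choose:

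- the points that are billed for using an outlet;
- a partition of the other points into groups;
- for each active bunch, a separate and possibly empty group whose codeword is its outlet.

The best codeword of a group $C$ is $(\mu_C,w(C))$, unless it is the outlet of a bunch $a$. In that case its center is the point of $B(z_a,1)$ nearest to $\mu_C$, or $z_a$ if $C$ is empty. Its mass is $\max(w(C),\gamma w(a))$.

A point $p$ billed for an outlet takes the best one. The outlet of $a$ costs at least $\|p-z_a\|^2$ per unit weight, while a singleton group costs $\ln(1/w(p))$. Put $L=\ln(1/\min_pw(p))\ge\ln n$. Only the $O(L^{d/2})$ leaders within distance $\sqrt L$ of $p$ can matter, and we find them with a search tree of unit cubes.

Every point of $P'$ has $O(\varepsilon^{-d})$ others within unit distance. So the bunches can be built with a priority queue in $O(\varepsilon^{-d}n\log n)$ time.

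We try all shifts and keep the best result. The resulting partition of $P$ satisfies
$$
D+H\le D_0+(1+\varepsilon)D'(\mathcal C')+H(\mathcal C').
$$
By the choice of $\mathcal C'$ and Lemma 7.2, this is at most $(1+17\varepsilon)D(\mathcal C_0)+H(\mathcal C_0)$ for every partition $\mathcal C_0$. Dividing $\varepsilon$ by $17$ gives the following.

**Theorem 7.3 (Lagrangian quantization).** *Given $n\ge2$ points in $\mathbb R^d$ with probabilities at least $e^{-L}$, and $\lambda>0$, one can deterministically compute a partition $\mathcal O$ such that*
$$
D(\mathcal O)+\lambda H(\mathcal O)\le(1+\varepsilon)D(\mathcal C)+\lambda H(\mathcal C)
$$
*for every partition $\mathcal C$. The running time is $2^{\varepsilon^{-O(d)}}\,nL^{d/2+1}$.*

## 8 Conclusions

Like $k$-means, variable-rate quantizer design has an approximation scheme in every fixed dimension, with no restriction on the number of clusters and no violation of the constraint. Several questions remain.

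1. Can Theorem 6.1 be proved with near-linear running time, or at least with an exponent independent of $\varepsilon$?
2. Does Theorem 6.1 hold for points of arbitrary weights that may not be split? The proof of Lemma 4.2 moves a prescribed number of points, and so uses unit weights.
3. What is the complexity of finding an exact optimum in the plane? We have not proved a hardness result.
4. What ratio is achievable in high dimension without exceeding the entropy bound?
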